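\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Id}{\operatorname{Id}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[The converse to Skoda's $L^2$ division theorem]{A Mean Value Proof of the Converse to the Skoda $L^2$ Division Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the converse to Skoda's $L^2$ division theorem due to Li, Meng, Ning and Zhou. It rests on the mean value property of holomorphic functions and Taylor's formula, and involves no $\bar\partial$-equation.
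\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the weights for which Skoda's division estimate can hold. Let $D\subset\C^n$ be a domain, and let $g=(g_1,\ldots,g_N)$ be a tuple of holomorphic functions on $D$ without common zeros. To divide $f\in\cO(D)$ by $g$ is to find $h\in\cO(D)^{\oplus N}$ with
\[
f=g\cdot h:=g_1h_1+\cdots+g_Nh_N .
\]
On a pseudoconvex domain this is always possible, by a theorem of Oka \cite{Oka}. Skoda added an $L^2$ bound.

\begin{theorem}[Skoda \cite{Sk72,Sk78}]\label{thm:skoda}
Suppose that $D$ is pseudoconvex and $\varphi$ is plurisubharmonic. Put $p=\min\{n,N-1\}$ and let $\varepsilon>0$. Then $f=g\cdot h$ has a holomorphic solution with
\begin{equation}\label{eq:classical}
\int_D\frac{|h|^2e^{-\varphi}}{|g|^{2p(1+\varepsilon)}}\,dV
\leqslant\Bigl(1+\frac1\varepsilon\Bigr)\int_D\frac{|f|^2e^{-\varphi}}{|g|^{2p(1+\varepsilon)+2}}\,dV,
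\end{equation}
provided that the right-hand side is finite.
\end{theorem}

A finer form of the estimate allows an auxiliary weight $\psi$. The second fundamental form of $S=\operatorname{Ker}g\subset D\times\C^N$ and its adjoint are
\[
\beta=-|g|^2\,\partial\Bigl(\frac{g}{|g|^2}\Bigr),\qquad
\beta^*=-\bar\partial\Bigl(\frac{\bar g}{|g|^2}\Bigr).
\]
Let $\Lambda$ be the adjoint of multiplication by $\omega=i\sum dz_j\wedge d\bar z_j$, and let $dz=dz_1\wedge\cdots\wedge dz_n$. Set $B=[i\partial\bar\partial\psi\otimes\Id+i\beta^*\wedge\beta,\Lambda]$ and
\[
I_{\varphi,\psi,g}(f)=\int_D\Bigl\{\frac1{|g|^2}+\bigl\langle B^{-1}(\beta^*\wedge dz),\beta^*\wedge dz\bigr\rangle\Bigr\}|f|^2e^{-\varphi-\psi}\,dV .
\]

\begin{definition}[\cite{LMNZ1}]
Call $(g,\psi)$ \emph{admissible} for $f$ and $\varphi$ if $g$ has no zero, $\psi$ is smooth and plurisubharmonic, $i\partial\bar\partial\psi\otimes\Id+i\beta^*\wedge\beta$ is Nakano positive, and $I_{\varphi,\psi,g}(f)<\infty$. The function $f$ is \emph{$L^2$ divisible} with respect to $\varphi$ if, for every $N$ and every admissible pair, there is $h\in\cO(D)^{\oplus N}$ with
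\begin{equation}\label{eq:strong}
g\cdot h=f,\qquad \int_D|h|^2e^{-\varphi-\psi}\,dV\leqslant I_{\varphi,\psi,g}(f).
\end{equation}
\end{definition}

Under the assumptions of Theorem \ref{thm:skoda}, every holomorphic function is $L^2$ divisible \cite{Sk78}. Converses to H\"ormander's estimate and to the $L^2$ extension theorem have been studied in \cite{Ber,DNW,DNWZ}, among other places. For division, Li, Meng, Ning and Zhou obtained the following result. Here $A^2(D,\varphi)=\cO(D)\cap L^2(D,e^{-\varphi}dV)$.

\begin{theorem}[{\cite[Theorem 1.4]{LMNZ1}}]\label{thm:converse}
Let $\varphi$ be a $C^2$ function on a bounded domain $D\subset\C^n$. If $A^2(D,\varphi)$ contains a non-zero function that is $L^2$ divisible with respect to $\varphi$, then $\varphi$ is plurisubharmonic.
\end{theorem}

Our purpose is to give an elementary proof. We prove it in the following form, in which the number of generators is fixed.

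\begin{theorem}\label{thm:main}
Let $\varphi$ be a $C^2$ function on a bounded domain $D\subset\C^n$, let $0\not\equiv f\in A^2(D,\varphi)$, and fix $r\in\{1,\ldots,n\}$. Assume that \eqref{eq:strong} has a holomorphic solution for every admissible pair with $N=r+1$ and $dg_1\wedge\cdots\wedge dg_r$ nowhere zero. Then $\varphi$ is plurisubharmonic.
\end{theorem}

This contains Theorem \ref{thm:converse}. It also contains \cite[Theorem 1.5]{LMNZ1}, where the conclusion is that every sum of $r$ eigenvalues of $i\partial\bar\partial\varphi$ is non-negative. The same argument recovers the converse to Theorem \ref{thm:skoda} proved in the sequel \cite{LMNZ2}.

\begin{corollary}[{\cite[Theorem 1.3]{LMNZ2}}]\label{cor:classical}
Let $D$, $\varphi$ and $f$ be as in the first sentence of Theorem \ref{thm:main}. Assume that $f=g\cdot h$ has a holomorphic solution satisfying \eqref{eq:classical} for all $g$ without zeros and all $\varepsilon>0$ that make the right-hand side finite. Then $\varphi$ is plurisubharmonic.
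\end{corollary}

The proofs in \cite{LMNZ1,LMNZ2} rewrite division as a $\bar\partial$-equation in $S$. They apply the Bochner--Kodaira--Nakano identity with a cut-off function, compute derivatives of $\beta^*$, and estimate the resulting terms as the weight concentrates. None of these steps is needed here. We divide by $g=(z_1/t,\ldots,z_r/t,1)$ and keep only the last component of $h$, which must equal $f$ at the origin. The mean value property bounds its norm from below. With a suitable $\psi$, this bound and the assumed upper bound agree to leading order as $t\to0$, and their $t^2$ terms give the sign of the Levi form.

Several ingredients come from earlier work. The tuple $(z_1,\ldots,z_n,M)$, and the use of affine coordinates to pass from a trace to the whole Levi form, appear in \cite{LMNZ2}; there the concentration is produced by letting $\varepsilon\to\infty$, whereas our exponent stays fixed. The agreement to leading order reflects an equality case of \eqref{eq:classical} on $\C^n$ recorded by Takakura \cite[Example 1.2]{Tak}. Takakura also characterizes plurisubharmonic functions by sharper division estimates, assumed on a family of subdomains \cite[Theorems B and D]{Tak}, and both \cite{Tak} and \cite{LMNZ2} derive extension theorems from division. Applying the mean value property to an extension from a point is the method of Guan and Zhou \cite{GZ}; see also \cite{DNW}. Inayama \cite{Ina} reads off curvature from the second-order expansion of minimal extensions, using Taylor's formula and torus symmetry. Our proof does not rely on any result of these papers.

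Section \ref{sec:prelim} contains two elementary lemmas. In Section \ref{sec:converse} we prove Theorem \ref{thm:main} and Corollary \ref{cor:classical}.

\section{Preliminaries}\label{sec:prelim}

We write $\psi_{j\bar k}=\partial^2\psi/\partial z_j\partial\bar z_k$. Hermitian products are linear in the first variable.

\subsection{Skoda's inequality}

The first lemma removes $\beta$ from the problem. It is a form of Skoda's fundamental inequality \cite{Sk72}, and we include the proof.

\begin{lemma}\label{lem:skoda}
Let $g\in\cO(D)^{\oplus(r+1)}$ have no zero, and let $m>r\geqslant1$. Let $\psi$ be smooth and strictly plurisubharmonic, with $\psi-m\log|g|^2$ plurisubharmonic. Then $i\partial\bar\partial\psi\otimes\Id+i\beta^*\wedge\beta$ is Nakano positive, and
\[
I_{\varphi,\psi,g}(f)\leqslant\frac m{m-r}\int_D\frac{|f|^2}{|g|^2}\,e^{-\varphi-\psi}\,dV .
\]
\end{lemma}

\begin{proof}
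Identify a $\C^{r+1}$-valued $(n,1)$-form $\sum u_j\,dz\wedge d\bar z_j$ with $u=(u_1,\ldots,u_n)$. Then $\beta^*\wedge dz=\pm b$, where $b_j=\partial(\bar g/|g|^2)/\partial\bar z_j$. The operator $B$ represents the Nakano form of $i\partial\bar\partial\psi\otimes\Id+i\beta^*\wedge\beta$ (see \cite[Chapter VII]{Dem}), so
\[
\langle Bu,u\rangle=Q(u)-|g|^2|\langle u,b\rangle|^2,\qquad
Q(u):=\sum_{j,k}\psi_{j\bar k}\langle u_j,u_k\rangle .
\]
Direct differentiation gives $g\cdot b_j=0$ and $(\log|g|^2)_{j\bar k}=|g|^2\langle b_k,b_j\rangle$. At a given point, take components in an orthonormal basis of $\C^{r+1}$ whose first $r$ vectors span $S$. Since $b_j\in S$, the Cauchy--Schwarz inequality gives
\[
|\langle u,b\rangle|^2=\Bigl|\sum_{\lambda=1}^r\sum_ju_{j\lambda}\bar b_{j\lambda}\Bigr|^2
\leqslant r\sum_{\kappa,\lambda}\Bigl|\sum_ju_{j\kappa}\bar b_{j\lambda}\Bigr|^2
=r\sum_{j,k}\langle b_k,b_j\rangle\langle u_j,u_k\rangle .
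\]
Hence $|g|^2|\langle u,b\rangle|^2\leqslant\frac rmQ(u)$, and therefore
\[
\langle Bu,u\rangle\geqslant\frac{m-r}{m}\,Q(u)\geqslant\frac{m-r}{r}\,|g|^2|\langle u,b\rangle|^2 .
\]
The first inequality shows that $B>0$. Taking $u=B^{-1}b$, we get $\langle B^{-1}b,b\rangle\leqslant\frac r{m-r}|g|^{-2}$, which is the required bound.
\end{proof}

\subsection{Taylor expansion of an average}

\begin{lemma}\label{lem:taylor}
Let $\sigma$ be a probability measure on $\C^n$ with $d\sigma\leqslant C(1+|\zeta|^2)^{-n-2}dV$. Let $F\in L^1(\C^n)$ satisfy $F(z)=1-q(z)+o(|z|^2)$ as $z\to0$, where $q$ is a real quadratic form. Then
\[
\int F(t\zeta)\,d\sigma(\zeta)=1-t^2\int q\,d\sigma+o(t^2)\qquad(t\to0^+).
\]
\end{lemma}

\begin{proof}
Put $R=F-1+q$. Given $\eta>0$, choose $\delta>0$ with $|R(z)|\leqslant\eta|z|^2$ for $|z|<\delta$. Substituting $z=t\zeta$ in the region $|t\zeta|\geqslant\delta$, we find
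\[
\int|R(t\zeta)|\,d\sigma\leqslant\eta t^2\int|\zeta|^2\,d\sigma+Ct^4\int_{|z|\geqslant\delta}\frac{|R(z)|}{|z|^{2n+4}}\,dV .
\]
Both integrals on the right are finite and $\eta$ is arbitrary, so the left-hand side is $o(t^2)$.
\end{proof}

\section{The Converse to $L^2$ Division}\label{sec:converse}

\subsection{Two probability measures}

From now on $m=n+2$. Write $\zeta=(\zeta',\zeta'')\in\C^r\times\C^{n-r}$, with $\zeta''$ absent if $r=n$, and put
\[
\Psi(\zeta)=m\log(1+|\zeta'|^2)+m|\zeta''|^2\geqslant m\log(1+|\zeta|^2).
\]
Define
\[
d\mu=\frac{e^{-\Psi}\,dV}{\int_{\C^n}e^{-\Psi}\,dV},\qquad
d\nu=\frac m{m-r}\,\frac{d\mu}{1+|\zeta'|^2}.
\]
Both measures satisfy the density bound in Lemma \ref{lem:taylor}.

\begin{lemma}\label{lem:moments}
The measures $\mu$ and $\nu$ have mass $1$, and for every real quadratic form $q$,
\[
\int q\,d\mu-\int q\,d\nu=\frac1{(m-r)(m-r-1)}\sum_{j=1}^rq_{j\bar j}.
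\]
\end{lemma}

\begin{proof}
For $s>r$, polar coordinates give
\[
A_s:=\int_{\C^r}(1+|\zeta'|^2)^{-s}\,dV=\pi^r\,\frac{\Gamma(s-r)}{\Gamma(s)},
\qquad\text{so}\qquad \frac{A_s}{A_{s+1}}=\frac s{s-r}.
\]
Thus $\mu$ and $\nu$ are the products of the probability measures $A_s^{-1}(1+|\zeta'|^2)^{-s}dV$, for $s=m$ and $s=m+1$ respectively, with the same Gaussian probability measure in $\zeta''$. By rotation of each coordinate, only the terms $q_{j\bar j}|\zeta_j|^2$ of $q$ contribute to the integrals. Those with $j>r$ cancel in the difference. For $j\leqslant r$, the mean of $|\zeta_j|^2$ is $\frac1r(A_{s-1}/A_s-1)=\frac1{s-r-1}$.
\end{proof}

\subsection{Proof of the converse}

Let $D$ be bounded, $\varphi\in C^2(D)$ and $f\in A^2(D,\varphi)$, and suppose that $0\in D$ and $f(0)\neq0$. Let $\ell$ be the first-order Taylor polynomial of $\varphi-\log|f|^2$ at $0$. It is pluriharmonic, and bounded on $D$. For $t>0$ set
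\begin{equation}\label{eq:test}
g^t=(z_1/t,\ldots,z_r/t,1),\qquad \psi^t(z)=\Psi(z/t)-\ell(z).
\end{equation}

\begin{proposition}\label{prop:main}
Suppose that for each $t>0$ there is $h\in\cO(D)^{\oplus(r+1)}$ with $g^t\cdot h=f$ and
\begin{equation}\label{eq:hyp}
\int_D|h|^2e^{-\varphi-\psi^t}\,dV\leqslant\frac m{m-r}\int_D\frac{|f|^2}{|g^t|^2}\,e^{-\varphi-\psi^t}\,dV .
\end{equation}
Then $\sum_{j=1}^r\varphi_{j\bar j}(0)\geqslant0$.
\end{proposition}

\begin{proof}
Put $w=|f|^2e^{\ell-\varphi}\in L^1(D)$. By Taylor's formula, $w=e^{-q+o(|z|^2)}$ near $0$ for a real quadratic form $q$. Since $\log|f|^2$ is pluriharmonic near $0$, we have $q_{j\bar j}=\varphi_{j\bar j}(0)$. Fix a ball $U\Subset D$ centered at $0$ such that $f$ has no zero on $\overline U$.

For a given $t$, let $H=h_{r+1}/f$ on $\overline U$. Evaluating $g^t\cdot h=f$ at the origin gives $H(0)=1$. On the left of \eqref{eq:hyp}, keep only the component $h_{r+1}$ and the region $U$. After the substitution $z=t\zeta$ we obtain
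\[
\int_{U/t}\bigl(|H|^2w\bigr)(t\zeta)\,d\mu\leqslant\int_{D/t}w(t\zeta)\,d\nu .
\]
Now $|H|^2w\geqslant2\Re H-1/w$, because $|Hw-1|^2\geqslant0$. Moreover $\mu$ and $U/t$ are invariant under $\zeta\mapsto e^{i\theta}\zeta$, so the mean value property gives $\int_{U/t}H(t\zeta)\,d\mu=\mu(U/t)$. This eliminates $H$:
\[
\int_{U/t}\Bigl(2-\frac1{w(t\zeta)}\Bigr)\,d\mu\leqslant\int_{D/t}w(t\zeta)\,d\nu .
\]
The functions $(2-1/w)\mathbf 1_U$ and $w\mathbf 1_D$ are integrable on $\C^n$, and both equal $1-q+o(|z|^2)$ near $0$. By Lemma \ref{lem:taylor},
\[
1-t^2\int q\,d\mu\leqslant1-t^2\int q\,d\nu+o(t^2).
\]
Hence $\int q\,d\mu\geqslant\int q\,d\nu$, and Lemma \ref{lem:moments} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that the Levi form of $\varphi$ at some $a\in D$ is negative on a vector $v_1$. This condition is open in $a$, so we may assume $f(a)\neq0$. Extend $v_1$ to a basis $v_1,\ldots,v_n$ of $\C^n$, and use the affine coordinates $z\mapsto a+\sum z_jv_j$. If $v_2,\ldots,v_n$ are short enough, then in these coordinates
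\begin{equation}\label{eq:negative}
\sum_{j=1}^r\varphi_{j\bar j}(0)<0 .
\end{equation}

Define $g^t$ and $\psi^t$ by \eqref{eq:test}. Then $dg^t_1\wedge\cdots\wedge dg^t_r$ is nowhere zero, $\psi^t$ is strictly plurisubharmonic, and $\psi^t-m\log|g^t|^2=m|z''|^2/t^2-\ell$ is plurisubharmonic. These properties do not depend on the coordinates, so Lemma \ref{lem:skoda} applies in the original ones. The right-hand side of \eqref{eq:hyp} is finite, because $|g^t|\geqslant1$, $\psi^t$ is bounded on $D$, and $f\in A^2(D,\varphi)$. Thus $(g^t,\psi^t)$ is admissible, and the solution of \eqref{eq:strong} satisfies \eqref{eq:hyp}. The change of coordinates only multiplies both sides of \eqref{eq:hyp} by a constant. Proposition \ref{prop:main} now contradicts \eqref{eq:negative}.
\end{proof}

\subsection{An application to the classical estimate}

\begin{proof}[Proof of Corollary \ref{cor:classical}]
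Take $r=n$ and $\varepsilon=2/n$, so that $n(1+\varepsilon)=m$ and $1+1/\varepsilon=m/(m-n)$. If $\varphi$ is not plurisubharmonic, choose affine coordinates as above, with $f(0)\neq0$ and \eqref{eq:negative}. Let $P$ be a holomorphic affine function with $2(m+1)\Re P=-\ell$. The hypothesis applies to the $(n+1)$-tuple $e^Pg^t$, whose norm is bounded below on $D$, and gives a solution $\tilde h$. Put $h=e^P\tilde h$. Then $g^t\cdot h=f$, and since $\psi^t=m\log|g^t|^2-\ell$,
\[
\frac{|\tilde h|^2}{|e^Pg^t|^{2m}}=|h|^2e^{-\psi^t},\qquad
\frac{1}{|e^Pg^t|^{2m+2}}=\frac{e^{-\psi^t}}{|g^t|^2}.
\]
So \eqref{eq:classical} becomes \eqref{eq:hyp}, and Proposition \ref{prop:main} again contradicts \eqref{eq:negative}.
\end{proof}

\end{document}
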